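# Robust Biomolecular Automata and Turing Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klinge, Lathrop, and Lutz showed that input/output chemical reaction networks (I/O CRNs) can simulate finite automata in real time despite small adversarial errors in the input, the initial state, the measurement, and the rate constants. We determine the full power of this model. The languages that I/O CRNs decide robustly in real time are exactly the decidable languages. Polynomially growing concentrations give exactly P, and bounded concentrations give exactly the regular languages. These results hold for all input errors below 1/2, all measurement errors below the output tolerance, and all bounds on the other two errors. Both thresholds are sharp. In each case bimolecular reactions suffice, and the number of species does not depend on the language.

## 1 Introduction

A molecular program runs with rate constants and concentrations that its designer can only approximate. It is therefore important to know which computations survive when these quantities are wrong, and in particular when they drift during the computation.

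Klinge, Lathrop, and Lutz [12] formalized this question for networks that read a string as a sequence of concentration pulses. An adversary perturbs the input, the measurement, the initial state, and the rate constants by at most $\delta_u,\delta_h,\delta_0,\delta_k$, and the answer must be correct within $\epsilon$. Their main theorem simulates every nondeterministic finite automaton (NFA), provided that
$$\delta_u,\delta_h,\delta_0,\delta_k<\tfrac1{20},\qquad \delta_h+\delta_0<\epsilon .$$
For state set $Q$ and alphabet $\Sigma$, it uses termolecular reactions and $4|Q|+\Theta(|\Sigma|\log|Q|)$ species. They asked for better robustness bounds, a larger class of computations, and tradeoffs involving the number of species.

Later work treats robust circuits [8], robust memory [10], predicates computed independently of fixed rate constants [5], and operators with fading memory [4]. Polynomial differential equations characterize P [1], and mass action networks are Turing universal [9], but those constructions use exact coefficients. Graça, Campagnolo, and Buescu [11] simulate Turing machines robustly by analytic equations. Cotler and Rubinfien [7] recently did so by polynomial equations under persistent additive forcing. Their registers are exponential in the tape length, and they do not treat mass action kinetics or perturbed coefficients.

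We show that the exact range of robustness is
$$\delta_u<\tfrac12,\qquad \delta_h<\epsilon,\qquad \delta_0,\delta_k\text{ arbitrary}.$$
Throughout this range every decidable language can be decided in real time, and the concentrations required are polynomially related to Turing machine time. For NFAs we give three networks with bounded concentrations.

| State species | Reactions | Rate constants and concentrations |
|---|---|---|
| $4\lvert Q\rvert+\lvert\Sigma\rvert+3$ | bimolecular | polynomial in the size of the NFA |
| $O(\lvert\Sigma\rvert)$ | bimolecular | no size estimate |
| 2, which is optimal | unrestricted | no size estimate |

We also prove that bounded networks decide only regular languages. For noise that moves the state a fixed distance in any direction, such conclusions follow from compactness [13]. Rate errors are much weaker: they preserve all conservation laws, and their effect vanishes with the reactants. Our proof instead shows that the adversary can conceal the deletion of a piece of the input.

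Several ingredients are borrowed. Alternating between two copies of the state comes from [3, 12], storing a stack in the digits of a real number from [15], and exact arithmetic by stoichiometry from [6]. Lowering molecularity by fast intermediates is classical (see [16]). Auxiliary variables are reset in every cycle in [7], as they are in our Lemma 4.6, which also uses the universal equation of [2].

Section 2 gives the model and the main theorem, and Section 3 gives three tools. Sections 4 and 5 simulate NFAs and Turing machines. Section 6 proves the converses, and Section 7 concludes. The longer proofs of lemmas are in the appendices.

## 2 Reaction Networks, Requirements, and Robustness

An *I/O CRN* has a finite set $U$ of input species, a finite set $S$ of state species, and finitely many reactions, in which the inputs occur only as catalysts. The rate of a reaction is its rate constant times the product of the concentrations of its reactants. The network is *bimolecular* if each reaction has at most two reactants, counting inputs and multiplicities.

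We often specify a network by polynomial equations in which each negative term of $x'$ contains the factor $x$. Each term then stands for a separate reaction that creates or destroys one molecule of $X$.

As in [12], $U=\{X_a\mid a\in\Sigma\}\cup\{X_r,X_c\}$. An *$X$-pulse* is an interval $[b,b+4]$ on which

- the other inputs vanish and $0\le x\le1$;
- $x=1$ on the *plateau* $[b+1,b+2]$;
- $x=0$ at $b$ and on $[b+3,b+4]$.

An *$a$-event* consists of consecutive pulses of $X_r$, $X_a$, and $X_c$. A continuous signal $\mathbf u$ *presents* $w$ if it has disjoint events after time 1 that spell $w$, and vanishes elsewhere. (We read the signals of [12] as continuous, since a pulse cannot be analytic.) Its *terminus* $\tau(\mathbf u)$ is the end of the last event, or 1 if $w$ is empty. The *standard signal* has linear ramps and its $j$th event on $[13j-11,13j+1]$.

Let $\boldsymbol\delta=(\delta_u,\delta_h,\delta_0,\delta_k)\in(0,\infty)^4$. Given a network with an initial state and an output species $Y$, the adversary chooses

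- a continuous nonnegative input that is always within Euclidean distance $\delta_u$ of $\mathbf u$;
- a continuous nonnegative measurement function within $\delta_h$ of $y$;
- a nonnegative initial state within Euclidean distance $\delta_0$ of the given one;
- for each rate constant, a positive continuous function of time within $\delta_k$ of it.

The network *robustly decides* $L\subseteq\Sigma^*$ if, for every $\mathbf u$ presenting a string $w$ and all such choices, the solution exists for all time and the measured output is within $\epsilon$ of $\mathbf 1_L(w)$ for all $t>\tau(\mathbf u)$. It is *bounded* if a single constant bounds all these solutions, and *polynomially bounded* if a single polynomial in $t$ does.

The requirement $\Phi(M)$ of [12] names one output species for each accepting state and signals acceptance by any one of them. Our networks meet it after we decrease $\epsilon$ slightly and add the remaining outputs as species that only decay, rapidly.

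**Theorem 2.1 (Main Theorem).** *Let $\emptyset\ne L\subsetneq\Sigma^*$, $0<\epsilon<1/2$, and $\boldsymbol\delta\in(0,\infty)^4$. If $\delta_u\ge1/2$ or $\delta_h\ge\epsilon$, no I/O CRN robustly decides $L$. Otherwise:*

1. *A bounded I/O CRN robustly decides $L$ if and only if $L$ is regular.*
2. *A polynomially bounded I/O CRN robustly decides $L$ if and only if $L\in\mathrm P$.*
3. *An I/O CRN robustly decides $L$ if and only if $L$ is decidable.*

*In each case the network can be bimolecular, with lists of species and reactions that depend only on $\Sigma$ and $\delta_u$. The language affects only the rate constants and the initial state.*

## 3 Prototypes and Gates

In Sections 3–5 we assume only that $\delta_u<1/2$ and $\delta_h<\epsilon$. Put
$$\epsilon_0=\min\{\epsilon-\delta_h,\tfrac12\},\qquad \chi(x)=\min\{1,\max\{0,x\}\},\qquad \pi(x)=\chi\Big(\frac12+\frac{x-3/2}{1/2-\delta_u}\Big).$$
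Thus $\pi(1+x)$ is 0 for $x\le\delta_u$ and 1 for $x\ge1-\delta_u$, with a margin in both cases.

It is convenient to design networks for slow inputs and small relative errors. A *run* with tolerances $\eta,\eta_0$ and dilation $\Lambda$ is a solution in which

- the input is $\hat{\mathbf u}(t/\Lambda)$, where $\hat{\mathbf u}$ is within $\delta_u$ of a signal $\mathbf u$ presenting some $w$;
- each rate constant is multiplied by a continuous function with values in $[1-\eta,1+\eta]$;
- $y(0)\in[0,\delta_0]$, and every other initial concentration is in error by at most $\eta_0$.

A network is a *prototype* for $L$ if the reactions that change $Y$ change nothing else, and there are $\eta,\eta_0,\Lambda_0>0$ such that every run with $\Lambda\ge\Lambda_0$ exists for all time and satisfies $|y-\mathbf 1_L(w)|\le\epsilon_0$ for $t\ge\Lambda\tau(\mathbf u)$. We always take $\eta\le1/100$.

**Lemma 3.1 (Rescaling Lemma).** *A prototype for $L$ robustly decides $L$ after a change of rate constants and initial state that only rescales concentrations and time.*

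*Proof.* Multiply all state concentrations other than $y$ by $\Omega=\delta_0/\eta_0$, and start $y$ at 0. For a reaction with $j$ rescaled reactants, this multiplies the rate constant by $\Omega^{1-j}$, or by $\Omega^{-j}$ if the reaction changes $Y$. Next multiply all rate constants by a $\Lambda\ge\Lambda_0$ that makes each of them at least $\delta_k/\eta$. Every perturbed solution is now a rescaled run. ∎

Suppose that a prototype has a species of concentration $\sigma\ge1$, or else put $\sigma\equiv1$. Fix an integer $r\ge0$. A state species other than $Y$ is *tame* if $x>0$ and $|x'|\le C\sigma^r x$ in all runs, for one constant $C$. Below, $\mathbf m$ denotes a multiset of tame species.

**Lemma 3.2 (Order Reduction Lemma).** *Suppose that $\sigma$ is tame and is changed only by reactions $\mathbf m\to\mathbf m+\sigma$, and that every reaction with more than two reactants has the form $\mathbf m+X\to\mathbf m+\text{products}$. Then there is a bimolecular prototype for the same language. Its runs project to runs of the given one, and its new concentrations are at most constant multiples of monomials in the old ones. Its reaction list depends only on the given list and on $r$. For fixed $r$ and molecularity, the size grows by a constant factor.*

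The proof is in Appendix A. The last tool replaces the input enhancement cascade of [12] by a single autocatalytic species.

**Lemma 3.3 (Gate Lemma).** *Let $0<\gamma\le1$ and $g'=\vartheta+g(\phi-\beta g)$, where $0\le g(0)\le5$ and the coefficients are functions with $0<\theta_-\le\vartheta\le\theta_+\le1$, $\phi\le2$, and $\frac12\le\beta\le2$. Then $g\le5$, and:*

1. *If $\phi\le-\gamma$, then $g(t)\le\theta_+/\gamma+g(0)e^{-\gamma t}$.*
2. *If $\phi\ge\gamma$, then $g(t)\ge\gamma/4$ for $t\ge(2/\gamma)\log(1+1/\theta_-)$.*

*Proof.* At $g=5$ we have $g'<0$. In the first case $g'\le\theta_+-\gamma g$. In the second, $g'\ge\theta_-+\gamma g/2$ whenever $g\le\gamma/4$. ∎

## 4 Robust I/O CRN Simulation of NFAs

### 4.1 A network of linear size

A *latch* with *drives* $\alpha,\bar\alpha\ge0$ is a pair of species obeying
$$v'=\alpha+v(1-v-3\bar v),\qquad \bar v'=\bar\alpha+\bar v(1-\bar v-3v).$$
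It is *on* if $v\ge1/2$ and $\bar v\le1/10$, and *off* in the symmetric case.

**Construction 4.1.** Let $M=(Q,\Sigma,\Delta,I,F)$ be an NFA. Put $\gamma=(1/2-\delta_u)/2$ and $K=40/\gamma$, and let $\theta>0$ be small. For $a\in\Sigma\cup\{r,c\}$ take a gate
$$g_a'=\theta+g_a(x_a-\tfrac12-g_a),\qquad g_a(0)=0.$$
For each $q\in Q$ take two latches.

- The *portal latch* $(z_q,\bar z_q)$ has drives $K\sum_{(p,a,q)\in\Delta}g_ay_p$ and $Kg_r$.
- The *state latch* $(y_q,\bar y_q)$ has drives $Kg_cz_q$ and $Kg_c\bar z_q$.

The state latches with $q\in I$ start at $(1,0)$, and all other latches start at $(0,1)$. The output obeys
$$y'=\frac8{\epsilon_0}(1-y)\sum_{q\in F}y_q-y .$$

As in [12], the three pulses of an event clear the portals, compute the next set of states in them, and copy it back.

**Theorem 4.2.** *The language of $M$ is robustly decided by a bounded bimolecular I/O CRN with $4|Q|+|\Sigma|+3$ state species and $|\Delta|+O(|Q|+|\Sigma|)$ reactions. For fixed $\epsilon$ and $\boldsymbol\delta$, its rate constants and concentrations are polynomial in the size of $M$.*

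We use the following lemma, proved in Appendix B. Its drives include their rate errors.

**Lemma 4.3 (Latch Lemma).** *Suppose that $\bar\alpha\le1/100$ on some interval of a run. A latch that is on stays on and satisfies $\bar v'\le\bar\alpha-\bar v/3$. If also $\alpha\ge4$ for 13 consecutive time units, the latch is then on, whatever its earlier state. The symmetric statements hold for off.*

*Proof of Theorem 4.2.* Choose $\eta$ small in terms of $\gamma$ and $\epsilon_0$. Put $\mu=c/|Q|$ and $\eta_0=\theta=c\mu/(|\Delta|+1)^2$ for a small constant $c$. Let $\Lambda_0$ be a large multiple of $\log(1/\theta)$.

The gates are at most 5. No latch species exceeds $B=20K(|\Delta|+1)$, because the first to reach $B$ would have negative derivative. By Lemma 3.3, $g_a\ge\gamma/4$ on the second half of each plateau of $X_a$. Also $g_a\le3\theta/\gamma$, except during the first $3.5\Lambda$ time units of an $X_a$-pulse. Gates obeying this last bound contribute at most $\mu$ in total to any drive.

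By Lemma 4.3, if a latch is on or off and both its drives have been at most $\mu$ for time $\Lambda/4$, then its smaller species is at most $4\mu$. This applies to the state latches during an $X_a$-pulse with $a\in\Sigma$, and to the portal latches during an $X_c$-pulse.

Suppose that before an $a$-event the state latches in $A\subseteq Q$ are on and the others are off.

1. The $X_r$-pulse turns all portals off.
2. During the $X_a$-pulse, a portal with an $a$-predecessor in $A$ receives a drive of at least $0.99K\gamma/8>4$ on half the plateau, and turns on. Every other portal receives at most $\mu+21K|Q|\mu\le1/100$ and stays off.
3. By the same estimates, the $X_c$-pulse copies each portal to its state latch.

By induction, after the last plateau the state latches encode the states reachable on $w$. From time $\Lambda(\tau(\mathbf u)-1/4)$ on, $\sum_{q\in F}y_q$ is at least $1/2$ if $M$ accepts, and at most $4|Q|\mu$ otherwise. Hence $y$ relaxes, at rate at least $1/2$, toward values within $\epsilon_0/2$ of the answer. So the network is a prototype. The factors $\Omega$ and $\Lambda$ in Lemma 3.1 are polynomial in $1/\theta$. ∎

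### 4.2 Networks whose size is independent of the automaton

**Construction 4.4.** Take a deterministic automaton with start state $q_0$ and transitions $q\mapsto qa$. Choose disjoint intervals $I_q=[c_q-\beta,c_q+\beta]$, inside $(1-\epsilon_0/2,1)$ for accepting $q$ and inside $(0,\epsilon_0/2)$ for rejecting $q$. Choose continuous functions $f,f_a$ with values in $[\min c_q,\max c_q]$ such that $f=c_q$ and $f_a=c_{qa}$ on $I_q$, and $f=c_{q_0}$ on $[2,\infty)$. Consider
$$\begin{aligned}z'&=\Big(1-\sum_{a\in\Sigma}\pi_a\Big)f(z)+\sum_{a\in\Sigma}\pi_af_a(v)-z+e_1,\\ v'&=(1-\pi_c)f(v)+\pi_cf(z)-v+e_2,\end{aligned}\tag{4.1}$$
with signals $\pi_a(t)\in[0,1]$ and errors $|e_i(t)|\le\beta/2$.

**Lemma 4.5.** *For $a\in\Sigma\cup\{c\}$, let $\pi_a$ vanish outside the $X_a$-pulses and equal 1 on the second halves of their plateaus. Suppose that $v\in I_{q_0}$ and $z\in[\beta/2,2]$ at some time before the first event. For large dilation, $z$ and $v$ stay in $[\beta/2,2]$, and $v\in I_{q_0w}$ after the last plateau.*

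*Proof.* The bounds hold because the field points inward. A variable whose target is $c_q$ enters $I_q$ in bounded time and cannot leave it. So $v$ stays in its interval $I_q$ until the next $X_c$-pulse. On the plateau of $X_a$, the variable $z$ enters $I_{qa}$. It stays there whatever $\pi_a$ does next, because then $f(z)=f_a(v)$. In the same way, the $X_c$-pulse brings $v$ into $I_{qa}$ while $z$ stays there. ∎

To realize $f$ and $f_a$ with a fixed list of reactions, we use the next lemma, proved in Appendix B.

**Lemma 4.6 (Evaluation Lemma).** *There is a polynomial system with fixed monomials, an input $x$, and an output $o$, with the following property. Let $f:[0,3]\to\mathbb R$ be continuous, $x_0\in[0,3]$, and $\ell,\nu>0$. For suitable coefficients and initial state, the state is uniformly bounded and $|o-f(x)|\le\nu$ at all times. This holds for every $\ell$-Lipschitz input in $[0,3]$ that starts sufficiently near $x_0$, and all sufficiently small additive errors in the equations and the initial state.*

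**Theorem 4.7.** *Every regular language is robustly decided by*

1. *a bounded I/O CRN with two state species;*
2. *a bounded bimolecular I/O CRN whose $O(|\Sigma|)$ species and reactions depend only on $\Sigma$.*

*Proof.* (1) In (4.1) take $v$ as the output, $\pi_a=\pi(1+x_a)$ for $a\in\Sigma$, and $\pi_c=\max\{\pi(1+x_c),\chi(z-2)\}$. Start $v$ at $1+\delta_0$ and $z$ at a large value. Since $-z\le z'\le1-z$, we have $z\ge3$ long enough for $v$ to enter $I_{q_0}$, and $z<2$ after a bounded time. Meanwhile $v$ remains in $I_{q_0}$, so Lemma 4.5 applies.

All solutions stay in a compact box in the open positive quadrant. By the Weierstrass theorem, on this box and for inputs in $[0,3/2]$, the error-free right sides are within $\beta/4$ of polynomials $zP_1$ and $vP_2$. Use the network $z'=\Lambda zP_1$, $v'=\Lambda vP_2$. After rescaling time, the rate errors add $O(\delta_k/\Lambda)$ to $e_i$, so a large $\Lambda$ suffices.

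(2) Add species with $\hat x_a'=1+x_a-\hat x_a$ and $\hat x_a(0)=1$, and an output with $y'=v-y$. Use $\pi_a=\pi(\hat x_a)$ and $z(0)=v(0)=c_{q_0}$. Replace each of $f(z)$, $f(v)$, $f_a(v)$, and $\pi(\hat x_a)$ in (4.1) by the output of a copy of Lemma 4.6. While these outputs are accurate within a small $2\nu$, Lemma 4.5 applies, and their arguments lie in $[0,3]$ with a fixed Lipschitz constant. The outputs are then accurate within $\nu$, so by continuity accuracy never fails. We obtain a bounded polynomial system that is correct under small additive errors.

Translate the variables of the evaluators so that they exceed 1. Write the coefficient of every monomial that can then occur as a difference of two positive numbers. For each variable $\xi$ other than $y$ and the $\hat x_a$, add a species with $\tilde\xi'=K'(1-\xi\tilde\xi)$ and $\tilde\xi(0)=1/\xi(0)$, and multiply the negative terms of $\xi'$ by $\xi\tilde\xi$. The equations of $y$ and the $\hat x_a$ are left as they were.

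Each $\xi$ is Lipschitz and bounded away from 0 and $\infty$. So $\xi\tilde\xi$ stays arbitrarily near 1 if $K'$ is large and the tolerances are small. The result is a prototype in which all state species except $Y$ are tame, with $\sigma\equiv1$. Apply Lemmas 3.2 and 3.1. ∎

## 5 Robust I/O CRN Simulation of Turing Machines

Rate errors cannot change the stoichiometry of a reaction. We therefore keep the tape in the digits of a concentration and manipulate it by reactions that run almost to completion.

**Construction 5.1 (the program).** Fix a universal one-tape machine whose tape holds the description of a decider and the symbols received so far. It runs the decider on these symbols, announces the answer, receives the next symbol in its finite control, and repeats.

Code each cell by $k$ digits $\pm1$, with marks for the head and the last cell. A finite transducer performs one step of the machine in a left-to-right *sweep*, delaying its output by two cells and appending a blank cell. Thus a sweep reads $n$ digits and writes $n+k$.

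There are ten *registers* $R_\pm,R,W_\pm,W,J_\pm,J,V$, whose names also denote their concentrations. A tape $d_1\cdots d_n$ is stored as
$$R_+-R_-=R\sum_{i=1}^nd_i3^{-i},\qquad R=3^nV.\tag{5.1}$$
The reaction $R_++R_-\to\emptyset$, with rate constant 1, is always active. A *transfer*, such as $W\to3J$, runs the indicated reaction until its source is empty. A sweep is made of the following routines.

- *Begin.* Set $J$ approximately to $\sigma^2V/R$, where $\sigma$ is defined below. We call this a *scaling*. Then transfer $V\to\emptyset$; $J\to V+W$.
- *Read.* Test the sign $d$ of $R_+-R_-$. Then transfer
$$R_+\to3J_+;\quad R_-\to3J_-;\quad R\to J_{-d}+J;\quad J\to R;\quad J_+\to R_+;\quad J_-\to R_-.$$
- *Write $d$.* For $X=W_+,W_-,W$ in turn, transfer $X\to3J$; $J\to X$. Then transfer $V\to W_d+J$; $J\to V$.
- *End.* Empty $R_+,R_-,R$. Then transfer $W_+\to R_+$; $W_-\to R_-$; $W\to R$.

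To announce an answer, the program sets $y$ to that bit. To receive a symbol, it waits for some $X_a$ with $a\in\Sigma$, and then waits for $X_c$.

The program is a finite directed graph whose vertices are *operations* (transfers, scalings, and outputs), *tests*, and *waits*. By inserting empty operations, we exclude loops, parallel edges, and cycles of length two.

**Construction 5.2 (the network).** For each input concentration $x$, and for $x=R,R_+,R_-$, take *sensors*
$$\hat x'=\sigma^4(1+x-\hat x),\qquad \check x'=\sigma^4(1-\hat x\check x).$$
Give each edge $p\to q$ a *guard* $\pi_{pq}$. It is 1 if $p$ is an operation, $\chi(12\check R_{-d}-3)$ for outcome $d$ of a test, and $\pi(\hat x_a)$ for the receipt of $X_a$. Each vertex $p$ has a control species $z_p$. Put
$$\Theta_p=\min\Big\{\max\big\{\chi(z_p-2),\ \max_{q\to p}\pi_{qp}\,\chi(z_q-18)\big\},\ \min_{p\to q}\chi(5-z_q)\Big\}.$$
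By the Weierstrass theorem, choose a polynomial $P_p$ such that $z_pP_p$ is within $1/20$ of $\min\{1,\,1+20\Theta_p-z_p\}$ whenever all $z_q$ lie in $[1/2,22]$ and the sensors in the guards lie in $[0,3]$. With one gate $g_p$ for each operation, let
$$\begin{aligned}z_p'&=\sigma^2z_pP_p,& g_p'&=\sigma^4\Big(\theta+g_p\Big(\frac{z_p-13}{10}-g_p\Big)\Big),\\ \sigma'&=1+\sigma^2\sum_pg_p,& \theta'&=-\theta\Big(1+\sigma^2\sum_pg_p\Big).\end{aligned}$$
The operation at $p$ is implemented as follows.

- A transfer with source $X$ is a single reaction of rate $\sigma^4g_pX$.
- A scaling adds $\sigma^4g_p(\sigma^2\check RV-J)$ to $J'$.
- The output of a bit $b$ adds $\sigma^4g_p(b-y)$ to $y'$.

Pad the initial tape to a large length $n_0$. Initially $\sigma=n_0^2$, $\theta=g_p=e^{-\sigma}$, and all sensors equal 1. The first vertex has $z_p=9$, and the others have $z_p=1$. The registers satisfy (5.1) with $R=n_0^4$ and $R_\pm\le R/2$, and those not occurring in (5.1) are empty.

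Intuitively, a token moves through the graph, and each operation increases $\sigma$. The $j$th step takes time about $j^{-2}$, so the total working time is small. The gates leak exponentially little in $\sigma$, so the total leak is small even over an infinite wait. Scaling is deliberately inexact. This is harmless, because each sweep writes its tape afresh in multiples of whatever unit $V$ it was given.

**Theorem 5.3.** *Suppose that a Turing machine decides $L$ in time $T$, where $T$ is nondecreasing. Then a bimolecular I/O CRN robustly decides $L$ with all concentrations at most $(2+t+T(t))^{O(1)}$ at time $t$. Its species and reactions depend only on $\Sigma$ and $\delta_u$.*

We choose $\eta$ small, then $n_0$ large, and then $\eta_0$ small. The positive constants $c,C$ do not depend on $n_0$. A *tick* is a unit of the internal time $s=\int\sigma^2dt$. For small $\eta$,
$$\frac{dz_p}{ds}=\min\{1,\,1+20\Theta_p-z_p\}+e_p,\qquad|e_p|\le\tfrac1{10}.\tag{5.2}$$
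Indeed, the sensors in the guards stay in $[0,3]$, and (5.2) keeps $z_p$ in $[1/2,22]$. The token *arrives* at $p$ when $z_p=9$ and all other control species are at most 2.

The following three lemmas are proved in Appendix C. They concern the longest initial time interval on which the run exists and all registers are at most $\sigma^3$.

**Lemma 5.4 (Control Lemma).** *After an arrival at $p$, the species $z_p$ reaches 18 at a time $s_1$ between 8 and 10 ticks later. Suppose that, from $s_1$ until the next arrival, all guards out of $p$ except $\pi_{pq}$ vanish. Then all control species except $z_p,z_q$ stay at most 2 until the token arrives at $q$. It arrives only after $\pi_{pq}$ has been positive at some time after $s_1$. It arrives at the latest when $\pi_{pq}$ has equaled 1 for 11 consecutive ticks after $s_1$.*

The *window* of a visit to an operation runs from two ticks after the arrival until one tick after the next arrival. Windows are therefore at least one tick apart. The effect of operations outside their windows is called *leak*.

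**Lemma 5.5 (Operation Lemma).** *As long as the token moves as in Lemma 5.4:*

1. *After $j$ arrivals, $\sigma\le\sigma(0)+C(j+t)$. In the sweep that reads $n$ digits, $\sigma\ge cn^2$.*
2. *From the start of that sweep on, the total leak in the registers and $y$ is at most $\lambda_n=e^{-cn^2}$, and each transfer leaves at most $2\lambda_n$ in its source. Each output leaves $y$ within $4\eta$ of its bit.*
3. *If a sensed quantity $x$ has been in $[\alpha,\beta]$ for one tick, then*
$$(1-3\eta)(1+\alpha)\le\hat x\le(1+3\eta)(1+\beta),\qquad \frac{0.9}{1+\beta}\le\check x\le\frac{1.1}{1+\alpha}.$$

**Lemma 5.6 (Sweep Lemma).** *As long as the waits satisfy the hypothesis of Lemma 5.4, every test has the correct outcome and all registers are at most $C\sigma^2$. The total real time spent at vertices other than waits is at most 1.*

*Proof of Theorem 5.3.* Let $\Lambda\ge4$. By Lemma 5.5(3), the guard for $X_a$ vanishes outside the $X_a$-pulses and equals 1 on the second halves of their plateaus. Each such half lasts far more than 21 ticks.

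By time 1 the network has answered for the empty string and is waiting for a symbol. During an $a$-event, the token leaves this wait along the edge for $a$, by the end of the plateau of $X_a$. It leaves the next wait during the $X_c$-pulse, by the end of that plateau. Within one further time unit it has answered and is again waiting for a symbol. This happens before the event ends.

By induction, the token follows the program. After the terminus, $y$ is within $4\eta+\lambda_{n_0}\le\epsilon_0$ of the answer. A finite string causes finitely many arrivals, so Lemma 5.5(1) bounds $\sigma$ on bounded time intervals. The registers stay below $C\sigma^2<\sigma^3$, and
$$\tfrac12\le\hat x\le C\sigma^3,\qquad c\sigma^{-3}\le\check x\le3,\qquad g_p\le5,\qquad y\le\max\{2,\delta_0\}.$$
Hence the interval under consideration is $[0,\infty)$, and the network is a prototype.

Since $\theta$ decreases, $(\log(g_p/\theta))'\ge\sigma^4(\theta/(2g_p)-12)$, and so $g_p\ge\theta/24$. With the bounds above, this shows that $\sigma$, $\theta$, the $z_p$, the $g_p$, and the sensors are tame with $r=7$. Lemmas 3.2 and 3.1 now apply.

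In the rescaled network at most $t$ symbols have arrived by time $t$. They cause $(2+t+T(t))^{O(1)}$ sweeps, and $m$ sweeps cause $O((n_0+m)^2)$ arrivals. Lemma 5.5(1) gives the concentration bound. ∎

## 6 Limits of Robust I/O CRNs

In this section $\epsilon<1/2$, so the output determines the answer. By continuity, the output is already correct at the terminus.

**Lemma 6.1.** *If an I/O CRN robustly decides a language other than $\emptyset$ and $\Sigma^*$, then $\delta_u<1/2$ and $\delta_h<\epsilon$.*

*Proof.* Let $\mathbf u$ present a string whose answer differs from that of the empty string. The signal $\mathbf u/2$ is within $1/2$ of both $\mathbf u$ and $0$, so $\delta_u<1/2$.

The adversary can make $y(0)>0$, and mass action then keeps $y$ positive. On a rejected string, the measurement $y+\delta_h$ must be at most $\epsilon$. ∎

**Lemma 6.2.** *A network with one state species cannot robustly decide $(aa)^*$.*

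*Proof.* Use standard signals and no perturbations. A scalar differential equation preserves the order of its solutions. So the values $y(13j+1)$ form an orbit of an increasing map. They are therefore monotone and cannot alternate around $1/2$. ∎

**Lemma 6.3.** *A robustly decided language is decidable. It is in $\mathrm P$ if the network is polynomially bounded.*

*Proof.* By robustness we may take the rate constants and the initial state rational. For the standard signal, it suffices to compute $y(\tau)$ to fixed accuracy, where $\tau=13|w|+1$. We use Taylor's method, as in [14].

On each unit time interval, the field is one of finitely many rational polynomials in the state and the local time. A solution through a point of norm at most $B\ge2$ extends to a complex disc of radius $B^{-O(1)}$, on which it moves by at most 1. A Taylor step of order $m$ over half this radius has error $O(2^{-m})$ and takes time polynomial in $m$ and $\log B$. By Gronwall's inequality, errors grow by at most $\exp(B^{O(1)}\tau)$. So if $B$ bounds the solution on $[0,\tau]$, the computation takes time $(B\tau)^{O(1)}$.

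If no bound is known, double $B$ until the computed solution stays below $B-3$. The same estimates then certify the bound. ∎

Two strings $w,w'$ are *equivalent* if $wv\in L\iff w'v\in L$ for every string $v$. The following lemma is proved in Appendix D.

**Lemma 6.4 (Deletion Lemma).** *If a bounded I/O CRN robustly decides $L$, then every infinite sequence over $\Sigma$ has a prefix that is equivalent to a shorter string.*

*Proof of Theorem 2.1.* Lemma 6.1 gives the thresholds. Theorem 5.3 and Lemma 6.3 give parts 2 and 3. Theorem 4.7(2) gives the networks in part 1.

Finally, let a bounded network robustly decide $L$. The strings of least length in their equivalence classes form a prefix-closed set. By Lemma 6.4 this tree has no infinite branch, so it is finite by König's lemma. The Myhill–Nerode theorem shows that $L$ is regular. ∎

## 7 Conclusion

In the model of [12], finite automata are exactly what bounded concentrations allow, and growing concentrations pay for Turing machine time at a polynomial rate.

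Arbitrary $\delta_0$ and $\delta_k$ are obtained by rescaling, because the model measures these errors additively. The underlying guarantee is a small relative tolerance for the rates. In Theorems 4.2 and 5.3 this tolerance is independent of the language, while in Theorem 4.7 it is not. Our networks also do not conserve mass. We leave open the largest relative tolerance for bimolecular networks, and the slowest growth of concentrations that permits a nonregular language.

## References

1. O. Bournez, D. S. Graça, and A. Pouly. Polynomial time corresponds to solutions of polynomial ordinary differential equations of polynomial length. *J. ACM* 64, 2017.
2. O. Bournez and A. Pouly. A universal ordinary differential equation. *Logical Methods in Computer Science* 16, 2020. arXiv:1702.08328.
3. M. S. Branicky. Universal computation and other capabilities of hybrid and continuous dynamical systems. *Theoretical Computer Science* 138, 1995.
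4. C. Briat. Reaction machines: universality, memory and complexity of biomolecular computation. arXiv:2612.42287.
5. K. Calabrese, D. Doty, and M. Latifi. Robust predicate and function computation in continuous chemical reaction networks. *DISC*, 2025.
6. H.-L. Chen, D. Doty, W. Reeves, and D. Soloveichik. Rate-independent computation in continuous chemical reaction networks. *J. ACM* 70, 2023.
7. J. Cotler and J. Rubinfien. Turing's equations are Turing universal. arXiv:2612.19500.
8. S. J. Ellis, T. H. Klinge, and J. I. Lathrop. Robust chemical circuits. arXiv:1808.06969.
9. F. Fages, G. Le Guludec, O. Bournez, and A. Pouly. Strong Turing completeness of continuous chemical reaction networks and compilation of mixed analog-digital programs. *CMSB*, 2017.
10. W. Fletcher, T. H. Klinge, J. I. Lathrop, D. A. Nye, and M. Rayman. Robust real-time computing with chemical reaction networks. arXiv:2109.02896.
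11. D. S. Graça, M. L. Campagnolo, and J. Buescu. Computability with polynomial differential equations. *Advances in Applied Mathematics* 40, 2008.
12. T. H. Klinge, J. I. Lathrop, and J. H. Lutz. Robust biomolecular finite automata. *Theoretical Computer Science* 816, 2020. arXiv:1505.03931.
13. W. Maass and P. Orponen. On the effect of analog noise in discrete-time analog computations. *Neural Computation* 10, 1998.
14. A. Pouly and D. S. Graça. Computational complexity of solving polynomial differential equations over unbounded domains. *Theoretical Computer Science* 626, 2016.
15. H. T. Siegelmann and E. D. Sontag. On the computational power of neural nets. *J. Computer and System Sciences* 50, 1995.
16. T. Wilhelm. Chemical systems consisting only of elementary steps: a paradigma for nonlinear behavior. *J. Mathematical Chemistry* 27, 2000.

## Appendix A: Proof of the Order Reduction Lemma

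For each required monomial $m$ in the tame species, we build a species $p_m$ that tracks $m$. In each reaction we then replace the catalysts $\mathbf m$ by the single catalyst $p_m$. For degree 0 or 1, take $p_m=m$.

First put $h_0=1$ and $h_1=\sigma$. After the replacement, $\sigma$ obeys an equation $\sigma'=\sum k_mp_m$. For $2\le i\le2r$, add
$$h_i'=i\,h_{i-1}\sum k_mp_m,\qquad h_i(0)=\sigma(0)^i .$$
If $\sigma\equiv1$, take $r=0$. Next, given $p_m$ and a tame $x$, add
$$q_{mx}'=K(p_mx-h_rq_{mx}),\qquad p_{mx}'=K(h_{2r}q_{mx}-h_rp_{mx}).$$
These start at their *targets*, $mx\sigma^{-r}$ and $mx$. All reactions are now bimolecular.

Give the new network a rate tolerance $\eta'\ll\eta$. Choose its initial tolerance so small that all tame and new species start with relative error at most $\eta'$. Consider a run up to the first time when the effective rate constant of an original reaction has relative error $\eta$. Until then it projects to an initial segment of a run of the original network, so tameness holds.

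We have $h_i'=(1+O(\eta'))\,i\,h_{i-1}\sigma'$ and $\sigma'\ge0$. Integration gives $h_i=(1+O(\eta'))\sigma^i$.

Now treat the trackers in the order of their construction. Each target has logarithmic derivative $O(\sigma^r)$. So the ratio $\varrho$ of a tracker to its target obeys
$$\varrho'=K\sigma^r\big[1+O(\eta')-(1+O(\eta')+O(1/K))\varrho\big].$$
For large $K$, this keeps $\varrho=1+O(\eta')$. The constants in $O(\eta')$ depend only on $r$ and the degrees. For small $\eta'$, the effective errors thus remain below $\eta/2$, and the first time above never comes. The same estimates bound the new species and give global existence. ∎

## Appendix B: Proofs of the Latch and Evaluation Lemmas

*Proof of Lemma 4.3.* If $v\ge1/2$, then
$$\bar v'\le\bar\alpha+\bar v(1.01-1.485)\le\bar\alpha-\bar v/3,$$
which is negative at $\bar v=1/10$. If $v=1/2$ and $\bar v\le1/10$, then $v'\ge v(0.99-0.505-0.303)>0$. So the on region is invariant.

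From any state, $\bar v'\le-\bar v^2/3$ while $\bar v\ge2$. Hence $\bar v\le2$ after time $3/2$. If $\alpha\ge4$, then from that time $v'>1$ whenever $v\le1/2$. So $v\ge1/2$ after time 2. Eleven units later, $\bar v\le0.03+2e^{-11/3}<1/10$. ∎

*Proof of Lemma 4.6.* Bournez and Pouly [2] prove that there is one polynomial vector field $P$ with the following property. For all continuous $f:\mathbb R\to\mathbb R$ and $\varepsilon:\mathbb R\to(0,\infty)$, some solution $\mathbf W$ of $\mathbf W'=P(\mathbf W)$, defined on all of $\mathbb R$, satisfies $|W_1-f|\le\varepsilon$. Extend our $f$ continuously and take $\varepsilon=\nu/2$.

For large $K$, consider the following system, where $\zeta\in\mathbb C=\mathbb R^2$ and $j=1,2,3$:
$$\begin{aligned}\zeta'&=(i+1-|\zeta|^2)\zeta,\\ g_j'&=K\big(K^{-2}+g_j(\operatorname{Re}(\zeta e^{-2\pi ij/3})-\tfrac34-g_j)\big),\\ \xi'&=K\big(-g_1\xi+g_2(x-\xi)\big),\\ \mathbf w'&=K\big(g_1(\mathbf W(0)-\mathbf w)+g_2(x-\xi)P(\mathbf w)\big),\\ o'&=Kg_3(w_1-o).\end{aligned}$$
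Start at $\zeta=e^{i\pi/3}$, $g_j=K^{-2}$, $\xi=0$, $\mathbf w=\mathbf W(0)$, and $o=f(x_0)$. Allow errors of size $K^{-3}$. By speeding up the whole system, we may assume that $|x'|\le1/K$.

The clock $\zeta$ has modulus and angular speed $1+o(1)$. By Lemma 3.3, $g_j=O(K^{-2})$ except in *phase $j$*, when $\arg\zeta$ is within $55^\circ$ of $j\cdot120^\circ$. Also $g_j\ge1/32$ when $\arg\zeta$ is within $20^\circ$ of that angle. The phases are disjoint. On a fixed compact set, the terms belonging to inactive phases are $O(1/K)$.

Phase 1 moves $(\xi,\mathbf w)$ along a segment, up to $O(1/K)$, and leaves it at $(0,\mathbf W(0))+O(1/K)$.

In phase 2, $|x-\xi|'\le-Kg_2|x-\xi|+O(1/K)$. So $\int Kg_2|x-\xi|\le4$ over the phase, and $\xi=x+O(1/K)$ at its end. Moreover,
$$(\mathbf w-\mathbf W(\xi))'=Kg_2(x-\xi)\big(P(\mathbf w)-P(\mathbf W(\xi))\big)+O(1/K).$$
Gronwall's inequality gives $\mathbf w=\mathbf W(\xi)+O(1/K)$.

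Phase 3 moves $o$ along a segment to $W_1(x)$, again up to $O(1/K)$.

These estimates keep the state inside a compact set independent of $K$, so they repeat in every cycle. The input changes by $O(1/K)$ per cycle, and $f$ is uniformly continuous on $[0,3]$. Hence $|o-f(x)|\le\nu/2+o(1)$ at all times. ∎

## Appendix C: Proofs of the Machine Lemmas

*Proof of Lemma 5.4.* By (5.2), a control species with $\Theta=1$ rises at a speed in $[0.9,1.1]$ while it is at most 20. One with $\Theta=0$ satisfies $dz/ds\le1.1-z$. In particular, a species cannot rise above 2 unless some predecessor exceeds 18 and has a positive guard to it.

While $z_q\le4$ we have $\Theta_p=1$. This gives the bounds on $s_1$, and $z_p\ge19$ after a further 1.2 ticks. The species other than $z_p,z_q$ stay at most 2. So does $z_q$, until $\pi_{pq}$ is positive at some time after $s_1$.

No successor of $q$ is $p$ or $q$. Hence $\Theta_q=1$ if $z_q\ge3$, and also if $z_p\ge19$ and $\pi_{pq}=1$. Once $z_q$ reaches 3, it therefore keeps rising whatever the guard does.

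When $z_q$ passes 5, we have $\Theta_p=0$. Then $z_p$ falls to 2 within $\log(20.9/0.9)<3.2$ ticks, whereas $z_q$ needs more than 3.6 ticks to reach 9. So the token arrives at $q$. The last claim follows from $1.2+8.5/0.9<11$. ∎

*Proof of Lemma 5.5.* Comparing $\sigma'$ with $-\theta'/\theta$ gives $e^{-2\sigma}\le\theta\le e^{-\sigma/2}$. Since $g_p\le5$, the value of $\sigma$ changes by $O(1)$ per tick. In the time $\int\sigma^4dt$, a tick therefore lasts at least $\sigma^2/2$.

Apply Lemma 3.3 in that time, with $\gamma=1/20$. After one tick with $z_p\le12$, we have $g_p\le e^{-\sigma/3}$. This also holds during the first tick of the run. After one tick with $z_p\ge14$, we have $g_p\ge1/80$. The rise of $z_p$ from 9 to 12 takes more than two ticks, and its rise from 14 to 18 takes more than three. So $g_p\le e^{-\sigma/3}$ outside the windows of $p$, and $g_p\ge1/80$ for two ticks in each window.

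(1) A window lasts $O(1)$ ticks and increases $\sigma$ by an amount between $1/50$ and $C$. Outside the windows, $\sigma'\le2$. This gives the upper bound. A sweep that reads $m$ digits has at least $m$ operations, and $\sigma$ starts near $n_0^2$. This gives the lower bound.

(2) The rate of leak is at most $C\sigma^9e^{-\sigma/3}$. Since $\sigma'\ge1/2$, the total leak is at most
$$C\int_{cn^2}^\infty\sigma^9e^{-\sigma/3}\,d\sigma,$$
which has the required form. During a window, the source of a transfer contracts by a factor $e^{-c\sigma^2}$, apart from leak. For an output, so does the distance from $y$ to the interval $[b-3\eta,b+3\eta]$.

(3) The sensors relax at a rate of at least $\sigma^2/3$ per tick. In half a tick, $\hat x$ comes within $e^{-c\sigma^2}$ of the range of its targets. In the next half tick, $\check x$ does the same. All targets are at least $c\sigma^{-3}$, so these errors are negligible also in relative terms. ∎

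*Proof of Lemma 5.6.* We prove by induction that the sweep that reads $n$ digits starts with

- (a) $n^3\le R\le3^{k+1}\sigma^2$ and $R_\pm\le R$;
- (b) both equations in (5.1) true within $3^{-n}$, for the correct tape;
- (c) all other registers at most $3\lambda_{n-k}$.

These hold initially. A transfer multiplies existing errors by at most a constant and adds $O(\lambda_n)$. A sweep has $O(n)$ transfers. So the errors due to (c), leak, and incomplete transfers total at most
$$C^n\lambda_{n-k}\le9^{-n-k}.\tag{C.1}$$

*Begin.* The register $R$ has been constant, apart from leak, for a tick before the scaling window. By (a), (b), and Lemma 5.5(3), the target of $J$ throughout that window is within a factor $3/2$ of $3^{-n}\sigma^2$. The routine therefore leaves a new unit $V$ within a factor 2 of $3^{-n}\sigma^2$, and $W=V$ up to the errors (C.1).

*Read.* The first two transfers preserve $3(R_+-R_-)+J_+-J_-$. The last two preserve $R_+-R_-+J_+-J_-$. The reaction $R_++R_-\to\emptyset$ preserves both. So the routine replaces $R_+-R_-$ by $3(R_+-R_-)-dR$, which removes the leading digit if that digit is $d$.

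The error in (b) grows to at most 1 over the sweep. A nonempty sum $\sum d_i3^{-i}$ has the sign of its leading digit $d$ and modulus in $[1/6,1/2]$. At each test, therefore,
$$R/7\le R_d-R_{-d}\le R/2+2.$$
By Lemma 5.5(3), $\check R_d<1/4$ from time $s_1$ until the next arrival. So the wrong guard vanishes.

The correct guard can be positive only after $R_{-d}$ has fallen below 4. Hence $R_\pm\le R$ when the test ends, and $R_\pm\le5R$ at the next test. Apart from leak, $R_{-d}'\le-(R/8)R_{-d}$ during a test. So $R_{-d}\le1$ after real time $O((\log R)/R)$, and one tick later the correct guard equals 1. Lemma 5.4 applies.

*Write and End.* Writing $d$ replaces $W_+-W_-$ by $3(W_+-W_-)+dV$, and $W$ by $3W$. After $n+k$ writes and the final transfers, (5.1) holds for the new tape, with errors at most a constant times (C.1). The old error in (b) is discarded with the old $R_\pm$ and $R$. This proves (b).

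The new $R$ is within a factor 2 of $3^k\sigma^2$, with $\sigma\ge cn^2$ taken at the scaling. The new $R_\pm$ are at most $R/2+1$. This proves (a). Every other register was emptied after its last use, which proves (c). Throughout the sweep, all registers are $O(\sigma^2)$.

Each visit in this sweep takes real time $O(\sigma^{-2}+(\log R)/R)=O(n^{-3}\log n)$. The total over all sweeps, including the $O(1)$ operations between sweeps, is
$$O\Big(\sum_{n\ge n_0}n^{-2}\log n\Big)\le1.\qquad∎$$

## Appendix D: Proof of the Deletion Lemma

Fix an infinite sequence $\omega$. Present it by the standard signal with $\delta_u/\sqrt{|U|}$ added to every input, and use a strictly positive admissible initial state. Shift and rescale time so that each symbol occupies a unit interval. Rescale concentrations so that the solution lies in $(0,1]^S$. Then
$$\mathbf x'=\sum_\rho k_\rho(t)\,\mathbf x^{\mathbf r_\rho}\,\mathbf n_\rho,$$
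where $\mathbf r_\rho$ counts the reactants of $\rho$ in $S$ and $\mathbf n_\rho$ is its net effect. The functions $k_\rho$ absorb the inputs. They lie between positive constants, and on each unit interval they depend only on the current symbol.

For some $\eta_*>0$, the adversary may multiply the rates by continuous functions with values in $[1-\eta_*,1+\eta_*]$. Piecewise continuous multipliers also give correct answers, by approximation in $L^1$ and Gronwall's inequality. Two strings that lead to the same state under such multipliers are equivalent, since any suffix can be appended to both. We will delete a factor from a prefix of $\omega$ without changing the final state.

**Step 1: relative rates are bounded.** We claim that the matrices
$$A_{i\rho}(t)=\mathbf n_\rho(i)\,\mathbf x(t)^{\mathbf r_\rho}/x_i(t)$$
are bounded. If $\mathbf n_\rho(i)<0$, this holds because $x_i$ divides the monomial.

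For the positive entries, fix $t$. Put $\boldsymbol\xi^0=\mathbf x(t)$ and
$$\xi_i^{l+1}=\max\Big\{\xi_i^l,\ \max_{\mathbf n_\rho(i)>0}(\boldsymbol\xi^l)^{\mathbf r_\rho}\Big\}.$$
Thus $\xi^l_i$ is the largest product of leaf concentrations in a tree of reactions of depth at most $l$ that produces species $i$. All concentrations are at most 1, so removing a repetition of a species along a branch cannot decrease the product. The sequence therefore stabilizes at $\boldsymbol\xi=\boldsymbol\xi^{|S|}$, and $\boldsymbol\xi^{\mathbf r_\rho}\le\xi_i$ whenever $\mathbf n_\rho(i)>0$.

While $\mathbf x\le2\boldsymbol\xi$, we have $x_i'\le C\xi_i$. So $\mathbf x\le2\boldsymbol\xi$ on $[t,t+h]$, for an $h>0$ independent of $t$. Conversely, $x_i'\ge-Cx_i$, and $x_i'\ge c\,\mathbf x^{\mathbf r_\rho}-Cx_i$ for every $\rho$ that produces $i$. Induction on $l$ gives $\mathbf x\ge c_l\boldsymbol\xi^l$ on $[t+lh/|S|,\,t+h]$. Hence $A(t+h)$ is bounded independently of $t$. Continuity covers $[0,h]$.

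In particular, $\log\mathbf x$ is Lipschitz.

**Step 2: an extremal limit system.** Let $\mathcal A$ be the compact set of limit points of $A(n)$ as the integer $n$ tends to infinity. For $A\in\mathcal A$, join species $i$ to reaction $\rho$ when $A_{i\rho}\ne0$. Call the connected components of this graph *blocks*, including isolated vertices.

For a block $b$, let $\mathcal V_b$ be the span of its columns $A_\rho$, viewed as vectors on its species. Call $b$ *free* if the all-ones vector on its species lies in $\mathcal V_b$. A block without species is free.

Choose $A\in\mathcal A$ with the fewest edges and, subject to that, the most free blocks. Take integers $t_n\to\infty$ with $A(t_n)\to A$. Along a subsequence, the shifts of $\omega$ by $t_n$ converge. From now on, $k_\rho$ denotes the coefficients for the limiting sequence. By Step 1, along a further subsequence the coordinatewise ratios $\mathbf x(t_n+t)/\mathbf x(t_n)$ converge locally uniformly on $[0,\infty)$. Their limit $\mathbf y$ is positive, $\log\mathbf y$ is Lipschitz, and
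$$\mathbf y'=G(\mathbf y,t):=\sum_\rho k_\rho(t)\,\mathbf y^{\mathbf r_\rho}A_\rho,\qquad\mathbf y(0)=\mathbf 1.$$
So $\mathbf y(t)\in\mathbf 1+\mathcal V$, where $\mathcal V=\bigoplus_b\mathcal V_b$. For every integer $m\ge0$, the set $\mathcal A$ contains the matrix
$$A^{(m)}_{i\rho}=A_{i\rho}\,\mathbf y(m)^{\mathbf r_\rho}/y_i(m).$$

On each edge, the ratio $\mathbf y^{\mathbf r_\rho}/y_i$ is bounded above by Step 1. It is also bounded away from 0, since otherwise a limit of the $A^{(m)}$ would have fewer edges. So all $y_i$ and $\mathbf y^{\mathbf r_\rho}$ in a block $b$ are within constant factors of any one of them, which we call $\mu_b(t)$.

We claim that $\log\mu_b$ is bounded if $b$ is not free. The restriction of $\mathbf y$ to $b$ lies in $\mathbf 1+\mathcal V_b$, which misses the origin. This bounds $\mu_b$ away from 0.

Suppose that $\mu_b(m)\to\infty$ along a sequence of integers. Pass to a subsequence on which, in every block $b'$, the ratios $y_i/\mu_{b'}$ and $\mathbf y^{\mathbf r_\rho}/\mu_{b'}$ have positive limits $\hat y_i$ and $\hat m_\rho$. The matrix $(A_{i\rho}\hat m_\rho/\hat y_i)$ lies in $\mathcal A$ and has the same graph as $A$. A block $b'$ is free for it exactly when the restriction of $\hat{\mathbf y}$ lies in $\mathcal V_{b'}$. This holds for every free block of $A$. It also holds for $b$, because $1/\mu_b\to0$. That contradicts the choice of $A$ and proves the claim.

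Let $E$ be the space of vectors $e\in\mathbb R^S$ such that $e_i=\langle\mathbf r_\rho,e\rangle$ on every edge and $e_i=0$ on every block that is not free. The linear forms defining $E$ are bounded on $\log\mathbf y$. So $\log\mathbf y$ stays within bounded distance of $E$.

For $e\in E$, the matrix $D_e=\operatorname{diag}(\exp e_i)$ is scalar on each block and is the identity on blocks that are not free. Therefore
$$D_e(\mathbf 1+\mathcal V)=\mathbf 1+\mathcal V,\qquad G(D_e\mathbf z,t)=D_eG(\mathbf z,t).\tag{D.1}$$

**Step 3: deletion in the limit system.** Fix a small $\eta>0$. The constants in $O(\eta)$ will depend only on the limit system. By the pigeonhole principle there is an $M$ such that any $M+1$ consecutive nonnegative integers contain $a<a'$ with
$$|\log\mathbf y(a)-\log\mathbf y(a')-e|\le\eta$$
for some $e\in E$ with $|e|\le CM$. Put $T=\lceil CM/\eta\rceil$ and $\mathbf w=D_{-e}\mathbf y(a)-\mathbf y(a')$. Then $\mathbf w\in\mathcal V$ and $|w_i|\le2\eta\,y_i(a')$.

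Remove $(a,a')$ from the time axis. Define $\mathbf z=\mathbf y$ up to time $a$ and after time $a'+T$, and
$$\mathbf z(a'+s)=D_{(1-s/T)e}\big(\mathbf y(a'+s)+\max\{1-s,0\}\,\mathbf w\big)\qquad(0\le s\le T).$$
This path is continuous across the cut and lies in $\mathbf 1+\mathcal V$. So the residual $\mathbf z'-G(\mathbf z,t)$ lies in $\mathcal V$. By (D.1) and $|e|/T\le\eta$, its $i$th coordinate is $O(\eta z_i)$.

Within a block, $D_{(1-s/T)e}$ scales all species and all reaction monomials by the same factor. Hence the $z_i$ and $\mathbf z^{\mathbf r_\rho}$ in a block remain comparable, uniformly in $\eta$. In each block, express the residual in a fixed basis of columns. This gives piecewise continuous functions $f_\rho$ with
$$\mathbf z'=\sum_\rho f_\rho A_\rho,\qquad f_\rho=(1+O(\eta))\,k_\rho\,\mathbf z^{\mathbf r_\rho},\tag{D.2}$$
and $f_\rho=k_\rho\mathbf y^{\mathbf r_\rho}$ outside $[a',a'+T]$.

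**Step 4: matching the total flux of each reaction.** Let $H=K(M+T)$, where $K$ is a large integer, and divide $[0,H]$ into $K$ equal intervals. By averaging, one of them, $I$, satisfies
$$\int_I\mu_b\le\frac{\text{number of blocks}}K\int_0^H\mu_b\qquad\text{for every block }b.$$
Perform Step 3 among the first $M+1$ integers of $I$, so that $[a,a'+T]\subseteq I$. Put $J=[0,a]\cup[a',H]$ and
$$d_\rho=\int_0^Hk_\rho\mathbf y^{\mathbf r_\rho}-\int_Jf_\rho .$$
Since $\mathbf z(H)=\mathbf y(H)$, we have $\sum_{\rho\in b}d_\rho A_\rho=0$ in every block.

Only times in $I$ contribute to $d_\rho$. So $|d_\rho|\le C_\eta\int_I\mu_b$ for $\rho\in b$, where $C_\eta$ is independent of $K$. For large $K$, therefore, $|d_\rho|\le\eta\int_{[0,H]\setminus I}\mu_b$. On $[0,H]\setminus I$, add
$$d_\rho\,\mu_b(t)\Big/\int_{[0,H]\setminus I}\mu_b$$
to $f_\rho$. This leaves $\sum_\rho f_\rho A_\rho$ unchanged and preserves (D.2). Now
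$$\int_Jf_\rho=\int_0^Hk_\rho\mathbf y^{\mathbf r_\rho}\qquad\text{for every }\rho.\tag{D.3}$$

**Step 5: return to the network.** For large $n$, the actual coefficients at time $t_n+t$ equal $k_\rho(t)$ for $0\le t\le H$. Put
$$c_{n\rho}=\int_0^Hk_\rho(t)\,\mathbf x(t_n+t)^{\mathbf r_\rho}\,dt\Big/\int_Jf_\rho .$$
By (D.3), $c_{n\rho}=(1+o(1))\,\mathbf x(t_n)^{\mathbf r_\rho}$. For $t\in J$, define
$$\tilde{\mathbf x}(t)=\mathbf x(t_n)+\sum_\rho c_{n\rho}\,\mathbf n_\rho\int_{J\cap[0,t]}f_\rho .$$
Every reaction has the same total flux on this path as on the original one. So $\tilde{\mathbf x}(H)=\mathbf x(t_n+H)$ exactly.

Moreover, $c_{n\rho}\mathbf n_\rho(i)/x_i(t_n)\to A_{i\rho}$. By (D.2), $\tilde{\mathbf x}/\mathbf x(t_n)\to\mathbf z$ uniformly on $J$. Hence $\tilde{\mathbf x}$ is positive for large $n$. It solves the mass action equations on $J$ with the multipliers
$$\frac{c_{n\rho}f_\rho}{k_\rho\,\tilde{\mathbf x}^{\mathbf r_\rho}}=1+O(\eta)+o(1).$$
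For small $\eta$ and large $n$, these lie in $[1-\eta_*,1+\eta_*]$.

Thus the prefix of $\omega$ of length $t_n+H$ leads to the same state as the string obtained from it by deleting $a'-a\ge1$ symbols. The two strings are equivalent. ∎
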